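# The Memory Cost of Person-Level Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Person-level differential privacy is usually enforced by grouping the data by person and capping each contribution, which takes linear memory. We ask when small memory suffices, if records arrive in arbitrary order and one person may own any number of them.

Our main theorem covers all order-invariant sketches and all turnstile streaming algorithms. It says that estimating a number privately takes the same memory, up to a factor $\tilde O(1/\varepsilon)$, as estimating it when $\tilde O(1/\varepsilon)$ people are corrupted. For general insertion-only algorithms, the two can be exponentially far apart.

We also show that the two basic counting queries behave in opposite ways. For constant $\varepsilon$, the number of distinct elements has an efficient private sketch of size $\tilde O(\eta^{-2})$ for relative error $\eta$, as it does without privacy. The number of records needs only a counter without privacy, but with $n$ people it needs $\tilde\Theta(n/\alpha^2)$ bits to release privately with error $\alpha$.

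## 1 Introduction

Large datasets are often analyzed without being stored. To learn how many websites appear in a collection of browsing logs, one passes the logs through a small sketch and reads off an estimate. Person-level differential privacy (DP) [DMNS06] fits badly with this practice. One person's records may be numerous and scattered through the logs, and all of them must be hidden together. The standard remedy is to cap every person's contribution, and this keeps state for every person.

Formally, a *record* is a pair $(i,x)$ of a person $i\in[n]$ and an item $x\in\mathcal X$, where $n\ge2$ and $N=|\mathcal X|\ge2$. A *stream* $D$ is any finite sequence of records. We write $D_{-S}$ for $D$ without the records of the people in $S$. Streams $D,D'$ are *$K$-close* if $D_{-S}=D'_{-S}$ for some $S$ with $|S|\le K$. Privacy must hold for every pair of $1$-close streams.

Knop and Steinke [KS23] studied the number of distinct items, $\mathrm{DC}(D)$, under this notion of privacy. Their algorithms adapt to the size of people's contributions, but they hold the whole dataset. This leaves open whether their accuracy is attainable with a sketch. More broadly, we would like to know when person-level privacy is compatible with small memory.

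### 1.1 Our Contributions

A *streaming algorithm with memory $s$* draws a random seed and keeps one of at most $2^s$ states. The next state is determined by the seed, the current state and the next record. The output is a randomized function of the seed and the final state. Only the state is charged as memory. The algorithm is *order-invariant* if, for each seed, its state depends only on the multiset of records read. Linear sketches, HyperLogLog and bottom-$k$ sketches are examples.

A *task* assigns to each stream $D$ in some domain a nonempty set $I(D)$ of acceptable answers from a finite set $\mathcal Y$. It is *numerical* if $\mathcal Y\subset\mathbb R$ and each $I(D)$ is an interval of $\mathcal Y$. It is a *turnstile* task if items come in pairs $\pm x$ and the task depends only on the net number of copies of each $(i,x)$.

An algorithm $\mathcal A$ is *$K$-robust* for a task if
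$$\mathbb P[\mathcal A(D')\in I(D)]\ge 2/3$$
whenever $D$ is in the domain and $D'$ is $K$-close to $D$. This requirement concerns accuracy alone. Our main result is that it determines the memory needed for privacy.

**Theorem 1.1 (Privacy Is Equivalent to Robustness for Sketches).** *Let $\varepsilon\in(0,1]$, $\beta\in(0,\frac13]$ and $K=\lceil\frac4\varepsilon\log(2|\mathcal Y|/\beta)\rceil$. Suppose a numerical task has a $K$-robust algorithm $\mathcal A$ with memory $s$. Suppose also that $\mathcal A$ is order-invariant or that the task is a turnstile task. Then there is an order-invariant algorithm $\mathcal M$ with these properties.*

- ***Privacy:*** *$\mathcal M$ is $\varepsilon$-DP on all streams, even if its seed is published.*
- ***Accuracy:*** *$\mathbb P[\mathcal M(D)\in I(D)]\ge1-\beta$ for every $D$ in the domain.*
- ***Memory:*** *$\mathcal M$ uses $O(sK\log n)$ bits.*

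*Conversely, every $\varepsilon$-DP algorithm with this accuracy is $\lfloor\frac1\varepsilon\log\frac1{3\beta}\rfloor$-robust.*

When $\beta\le1/(10|\mathcal Y|)$, the two robustness parameters agree up to a constant factor. The proof also gives two extensions.

- **General outputs.** Let $\mathcal Y$ be any finite metric space, and let $I(D)$ be the ball of radius $\alpha$ about some $f(D)\in\mathcal Y$. Then we obtain a private algorithm with the same memory bound and error $2\alpha$.
- **Bounded streams.** Suppose $\mathcal A$ is order-invariant and inputs have length at most $T$. Then $\mathcal A$ need only be robust on streams of length $O(K^2NT)$.

The known black-box reductions from privacy to robustness [HKMN23, AUZ23] consider the value of the estimator on every nearby dataset. A sketch cannot do this, because it has discarded the data. Moreover, a randomized sketch may be wrong on some nearby datasets, and with unbounded contributions there are too many of these for a union bound.

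Our approach erases a person without knowing what they contributed. To *flood* person $i$, append every possible record $(i,x)$ a random number of times. The multiplicities are independent and uniform on $\{\omega,\dots,2\omega-1\}$. For $\omega=(2^s)!$, the distribution of the flooded state does not depend on that person's real records. A robust sketch treats the flood as one more corruption and stays accurate. We therefore need a union bound only over small sets of people, rather than over their possible data.

> **Algorithm 1: Private Sketch from a Robust Order-Invariant Sketch**
>
> 1. Run $R=\lceil113\log(2(n+1)^K/\beta)\rceil$ copies of $\mathcal A$ on $D$, with independent seeds.
> 2. For $|S|\le K$, let $P_{D,S}$ be the output distribution of a uniformly random copy after everyone in $S$ is flooded. It is determined by the seeds and final states.
> 3. For $Z\subseteq\mathcal Y$, let $a_Z(D)$ be the least $t\in\{0,\dots,K\}$ for which some $S$ with $|S|\le t$ satisfies
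> $$P_{D,S'}(Z)\ge\frac35-\frac{t}{10K}\quad\text{for all }S'\supseteq S\text{ with }|S'|\le K. \tag{1}$$
> If there is no such $t$, let $a_Z(D)=K+1$.
> 4. Write $\mathcal Y=\{y_0<\dots<y_L\}$ and $a_r=a_{\{y_0,\dots,y_{r-1}\}}$. Select $\hat r$ from the scores $a_1,\dots,a_L$ using Lemma 3.3. Return $y_{\hat r}$.

**Counting distinct elements.** The output step of Algorithm 1 is not efficient. For distinct elements we give a direct construction that is. Let $u_i$ be the set of items held by person $i$. Knop and Steinke measure accuracy against
$$\mathrm{DC}(D;\ell)=\max\Big\{\Big|\bigcup_i W_i\Big| : W_i\subseteq u_i,\ |W_i|\le\ell\Big\}.$$
They output a high-confidence lower bound on $\mathrm{DC}(D)$ of size roughly $\max_\ell\,[\mathrm{DC}(D;\ell)-\tilde O(\ell/\varepsilon)]$. We match this up to a factor $1-\eta$, with memory that is polylogarithmic in $n$ and $N$.

**Theorem 1.2 (A Private Sketch for Distinct Elements).** *Let $\varepsilon,\eta\in(0,1]$ and $\beta\in(0,\frac12)$. Let $\hat\nu$ be the output of Algorithm 2, in which $K=O\big(\frac1\varepsilon\log\frac{\log 2N}{\eta\beta}\big)$.*

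- ***Privacy:*** *The algorithm is $\varepsilon$-DP, even if its hash function is published.*
- ***Accuracy:*** *For every stream $D$, with probability at least $1-\beta$,*
$$\max_{\ell\ge1}\big[(1-\eta)\,\mathrm{DC}(D;\ell)-2K\ell\big]\ \le\ \hat\nu\ \le\ \mathrm{DC}(D).$$
- ***Memory:*** *The sketch has $\tilde O\big(\frac1{\varepsilon\eta^2}+\frac1{\varepsilon^2\eta}\big)$ bits, including the seed. Sketches with the same seed can be merged.*
- ***Computational efficiency:*** *An update takes $\tilde O(1)$ time. The output takes time polynomial in the memory bound.*

*Here $\tilde O$ hides polylogarithmic factors in $n,N,1/\varepsilon,1/\eta,1/\beta$.*

No maximum value of $\ell$ has to be supplied. Non-private sketches with relative error $\eta$ already need $\Omega(\eta^{-2})$ bits when $\eta\ge N^{-1/2}$ [Woo04]. So for constant $\varepsilon$, privacy costs only logarithmic factors in memory. A variant with a slower output step attains the down-sensitivity guarantee $\hat\nu\ge(1-\eta)\min_{|S|\le K}\mathrm{DC}(D_{-S})$; see Remark A.4.

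The algorithm views records as edges of a bipartite graph on $[n]\sqcup\mathcal X$, with neighborhoods $\Gamma(\cdot)$. It subsamples the items and discards edges greedily. Which edges survive can depend heavily on a single person, so we need a score that is unaffected by this choice. We use the following relaxation of the statement that deleting $t$ people leaves at most $y$ items.

A *$(t,y)$-certificate* for a graph consists of sets $H\subseteq[n]$ and $F\subseteq\mathcal X$ and vertex weights $w_v\in[0,1]$ such that:

- **(C1)** $w_v=1$ on $H\cup F$, and $w_i+w_x\ge1$ for every edge $(i,x)$.
- **(C2)** $\sum_{i\in[n]} w_i\le t$ and $\sum_{x\in\mathcal X} w_x\le y$.
- **(C3)** $|\Gamma(i)\cup F|\le y$ for every person $i\notin H$, and $|\Gamma(x)\cup H|\le t$ for every item $x\notin F$.

> **Algorithm 2: Distinct Count Sketch**
>
> *Setup.* Set
> $$\gamma=\eta/4,\quad L=1+\lfloor\log_{1+\gamma}N\rfloor,\quad J=\lceil\log_2N\rceil,\quad K=\lceil\tfrac4\varepsilon\log(2L/\beta)\rceil.$$
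> Let $\lambda$ be the least even integer with $2^\lambda\ge16(J+1)(N+2)/\beta$, and let $m=\lceil16\lambda/\gamma^2+4K\lambda/\gamma\rceil$. Draw a $\lambda$-wise independent uniform hash function $h:\mathcal X\to\{0,1\}^J$. Start with empty graphs $G'_0,\dots,G'_J$.
>
> *Update on $(i,x)$.* Consider each $j$ such that the first $j$ bits of $h(x)$ are zero. Add the edge $(i,x)$ to $G'_j$ unless it is already present, or $i$ has degree $m$, or $x$ has degree $K+1$, or $G'_j$ has $(2K+1)m$ edges.
>
> *Output.*
> 1. Let $v_0=0$ and $v_r=(1+\gamma)^{r-1}$ for $r\in[L]$.
> 2. For $r\in[L]$, let $j_r$ be the least $j\ge0$ with $2^{-j}v_r\le m$, and let $y_r=\lceil2^{-j_r}v_r\rceil-1$.
> 3. Let $a_r$ be the least $t\in\{0,\dots,K\}$ such that $G'_{j_r}$ has a $(t,y_r)$-certificate, or $K+1$ if there is none.
> 4. Select $\hat r$ using Lemma 3.3. Return $\hat\nu=(1-\gamma)v_{\hat r}$.

**Counting records.** One might expect the number of records $|D|$ to be easier still. Define the task $\mathrm{Count}_\alpha$ as follows: on streams in which each person has at most one record, output $|D|$ to within $\alpha$. Without privacy, a counter solves this exactly. With privacy and $n$ bits of memory, error $O(1/\varepsilon)$ is possible by counting the people present and adding noise. We show that no algorithm has both advantages.

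**Theorem 1.3 (Counting Records Needs Large Memory).** *Let $\varepsilon\in(0,1]$, and consider algorithms that solve $\mathrm{Count}_\alpha$ with probability at least $0.9$.*

- ***Lower bound:*** *If $\alpha\ge1/\varepsilon$ and $\delta\le\varepsilon/50$, every $(\varepsilon,\delta)$-DP algorithm with $p$ passes and memory $s$ satisfies*
$$ps\ \ge\ \Omega\Big(\frac{n}{\varepsilon\alpha^2}\Big)-O(\log n).$$
- ***Upper bound:*** *If $\alpha\ge C\log(n)/\varepsilon$, for a universal constant $C$, there is a one-pass $\varepsilon$-DP algorithm with memory $O\big((\frac{n}{\varepsilon^2\alpha^2}+\frac1\varepsilon)\log^2n\big)$.*

The lower bound uses only streams of length at most $2n$. Thus, for constant $\varepsilon$ and $\alpha$, releasing one count from an insertion-only stream takes memory linear in the length of the stream.

**Limits of the equivalence.** Finally, the assumption in Theorem 1.1 of order-invariance or a turnstile task cannot be dropped.

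**Theorem 1.4 (A Separation for Order-Dependent Algorithms).** *For all $n\ge2$ and $K\ge1$, there is a numerical task on $n+3K+1$ people, with $\mathcal Y=\{0,\dots,n\}$, such that:*

- ***Robustness:*** *A deterministic $K$-robust algorithm uses $O(K\log n)$ bits.*
- ***Privacy:*** *Every $(1,\frac1{50})$-DP algorithm with success probability $0.9$ uses $\Omega(n/K^2)-O(\log n)$ bits.*

Two questions remain open. We have not determined the exact dependence on $\varepsilon$; for example, the leading terms in Theorem 1.3 differ by a factor $\tilde O(1/\varepsilon)$. Also, the domain of the task in Theorem 1.4 depends on the order of the records, and we do not know whether this is necessary.

Appendix A contains the proofs, and Appendix B covers the implementation of Algorithm 2.

## 2 Related Work

Many distinct-count sketches can be made private when each person holds one item [SST20, DTT22, HTC23]. Blocki, Grigorescu, Mukherjee and Zhou [BGMZ23] give a general transformation of approximation algorithms for functions of low global sensitivity. These results do not cover unbounded contributions. The distinct-count algorithms that do cover them [DFYTM22, FDY22, KS23] work on the full dataset. To our knowledge, Theorem 1.2 is the first to give their kind of guarantee in sublinear memory.

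Dinur, Stemmer, Woodruff and Zhou [DSWZ23] first separated private from non-private memory, using a cryptographic assumption and a specially built problem. Cummings et al. [CEMMOZ25] proved a lower bound for algorithms that explicitly identify frequent contributors. The closest work to Theorem 1.3 is by Epasto, Lyu and Manurangsi [ELM26]. They prove an unconditional bound of almost $T^{1/3}$ bits for algorithms that answer after each of $T$ insertions and deletions. Our bound is $\Omega(T)$, needs only one answer and no deletions, and holds for any constant number of passes. Their bound concerns different tasks and tolerates constant relative error, so ours does not subsume it.

The link between privacy and robustness goes back to Dwork and Lei [DL09]. General reductions without memory limits are due to Hopkins, Kamath, Majid and Narayanan [HKMN23] and to Asi, Ullman and Zakynthinou [AUZ23]. Robustness to corrupted people is different from robustness to adaptively chosen streams [HKMMS20].

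Our scores count deleted people, as in the shifted inverse mechanism of Fang, Dong and Yi [FDY22]. The quantifier over supersets in (1) adapts the monotonization of Linder, Raskhodnikova, Smith and Steinke [LRSS25]; see also [SS26]. Those methods assume that a function can be evaluated on subsets of the data. Flooding replaces that assumption when only a sketch is available.

We use several tools from non-private streaming. Algorithm 2 combines item subsampling with degree caps [Gib01, BEM17] and the Buss rule for vertex cover [BG93], which has been used in streams before [FK14, CCHM15]. Our reductions from set disjointness follow Alon, Matias and Szegedy [AMS99]. Lemma A.2 is a version of the theorem of Ganguly [Gan08] and of Li, Nguyen and Woodruff [LNW14] that turnstile algorithms can be made linear. Like theirs, it needs correctness on very long streams; see [KP20] on this restriction. The upper bound in Theorem 1.3 is an instance of sample-and-aggregate [NRS07] with a clipped mean [Smi11].

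## 3 Technical Background on Differential Privacy and Streaming

Logarithms are natural unless a base is shown. A function has *sensitivity* $\Delta$ if its values on $1$-close streams differ by at most $\Delta$.

**Definition 3.1 (Person-Level DP [DMNS06]).** An algorithm $\mathcal M$ is $(\varepsilon,\delta)$-DP if $\mathbb P[\mathcal M(D)\in E]\le e^\varepsilon\,\mathbb P[\mathcal M(D')\in E]+\delta$ for all $1$-close $D,D'$ and all events $E$. When $\delta=0$ we say $\varepsilon$-DP.

This definition lets a person's records be replaced. Our lower bounds only ever delete people, so they also hold for the add/remove definition.

**Lemma 3.2 (Standard Facts [MT07, DR14]).**

1. *Privacy parameters add under adaptive composition.*
2. *If $q$ has sensitivity $\Delta$, then $q(D)+\mathrm{Lap}(\Delta/\varepsilon)$ is $\varepsilon$-DP.*
3. *If each $q_r$ has sensitivity $1$, then choosing $r$ with probability proportional to $\exp(\varepsilon q_r(D)/2)$ is $\varepsilon$-DP. This is the exponential mechanism.*
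4. *If $\mathcal M$ is $(\varepsilon,\delta)$-DP and $D,D'$ are $k$-close, then $\mathbb P[\mathcal M(D)\in E]\le e^{k\varepsilon}(\mathbb P[\mathcal M(D')\in E]+k\delta)$.*

All our private algorithms use the following form of the shifted inverse mechanism. The scores need not be monotone in $r$.

**Lemma 3.3 (Private Crossing Point).** *Let $a_1,\dots,a_L$ have sensitivity $1$ and take values in $\{0,\dots,K+1\}$. Set $a_0=K+1$ and $a_{L+1}=0$. There is an $\varepsilon$-DP selection of $\hat r\in\{0,\dots,L\}$ such that, except with probability $Le^{-\varepsilon K/4}$,*
$$a_{\hat r}\ge1\quad\text{and}\quad a_{\hat r+1}\le K. \tag{2}$$

**Lemma 3.4 (Concentration [BR94, Lemma 2.3]).** *Let $\lambda\ge4$ be even. Let $X$ be a sum of $\lambda$-wise independent variables in $[0,1]$, and let $\mu=\mathbb E[X]$. Then $\mathbb P[|X-\mu|\ge A]\le8\big((\lambda\mu+\lambda^2)/A^2\big)^{\lambda/2}$ for all $A>0$. In particular, except with probability $8\cdot2^{-\lambda}$,*
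$$|X-\mu|\le2\sqrt{\lambda(\mu+\lambda)}. \tag{3}$$

**Theorem 3.5 (Set Disjointness [Gro09, Jay09]).** *Suppose $t\ge2$ players hold sets $X_1,\dots,X_t\subseteq[n']$ and write on a shared blackboard. They are promised that the sets are either pairwise disjoint, or all contain one common element and are otherwise pairwise disjoint. Deciding which case holds with error probability at most $1/3$ takes $\Omega(n'/t)$ bits of communication.*

Shared randomness saves at most $O(\log(tn'))$ bits [New91], which our bounds absorb.

## References

- [AMS99] N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. JCSS, 1999.
- [AUZ23] H. Asi, J. Ullman, L. Zakynthinou. From robustness to privacy and back. ICML 2023.
- [BEM17] M. Bateni, H. Esfandiari, V. Mirrokni. Almost optimal streaming algorithms for coverage problems. SPAA 2017.
- [BG93] J. Buss, J. Goldsmith. Nondeterminism within P. SIAM J. Comput., 1993.
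- [BGMZ23] J. Blocki, E. Grigorescu, T. Mukherjee, S. Zhou. How to make your approximation algorithm private. APPROX/RANDOM 2023.
- [BR94] M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
- [CCHM15] R. Chitnis, G. Cormode, M. Hajiaghayi, M. Monemizadeh. Parameterized streaming: maximal matching and vertex cover. SODA 2015.
- [CEMMOZ25] R. Cummings, A. Epasto, J. Mao, T. Mukherjee, T. Ou, P. Zhong. Differentially private space-efficient algorithms for counting distinct elements in the turnstile model. ICML 2025.
- [DFYTM22] W. Dong, J. Fang, K. Yi, Y. Tao, A. Machanavajjhala. R2T: Instance-optimal truncation for differentially private query evaluation with foreign keys. SIGMOD 2022.
- [DL09] C. Dwork, J. Lei. Differential privacy and robust statistics. STOC 2009.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
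- [DR14] C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy.* 2014.
- [DSWZ23] I. Dinur, U. Stemmer, D. Woodruff, S. Zhou. On differential privacy and adaptive data analysis with bounded space. EUROCRYPT 2023.
- [DTT22] C. Dickens, J. Thaler, D. Ting. Order-invariant cardinality estimators are differentially private. NeurIPS 2022.
- [ELM26] A. Epasto, X. Lyu, P. Manurangsi. Keeping a secret requires a good memory: space lower-bounds for private algorithms. arXiv:2602.12209, 2026.
- [FDY22] J. Fang, W. Dong, K. Yi. Shifted inverse: a general mechanism for monotonic functions under user differential privacy. CCS 2022.
- [FK14] S. Fafianie, S. Kratsch. Streaming kernelization. MFCS 2014.
- [Gan08] S. Ganguly. Lower bounds on frequency estimation of data streams. CSR 2008.
- [Gib01] P. Gibbons. Distinct sampling for highly-accurate answers to distinct values queries and event reports. VLDB 2001.
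- [Gro09] A. Gronemeier. Asymptotically optimal lower bounds on the NIH-multi-party information complexity of the AND-function and disjointness. STACS 2009.
- [HKMMS20] A. Hassidim, H. Kaplan, Y. Mansour, Y. Matias, U. Stemmer. Adversarially robust streaming algorithms via differential privacy. NeurIPS 2020.
- [HKMN23] S. Hopkins, G. Kamath, M. Majid, S. Narayanan. Robustness implies privacy in statistical estimation. STOC 2023.
- [HTC23] J. Hehir, D. Ting, G. Cormode. Sketch-flip-merge: mergeable sketches for private distinct counting. ICML 2023.
- [Jay09] T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. APPROX/RANDOM 2009.
- [KP20] J. Kallaugher, E. Price. Separations and equivalences between turnstile streaming and linear sketching. STOC 2020.
- [KS23] A. Knop, T. Steinke. Counting distinct elements under person-level differential privacy. NeurIPS 2023. arXiv:2308.12947.
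- [LNW14] Y. Li, H. Nguyen, D. Woodruff. Turnstile streaming algorithms might as well be linear sketches. STOC 2014.
- [LRSS25] E. Linder, S. Raskhodnikova, A. Smith, T. Steinke. Privately evaluating untrusted black-box functions. STOC 2025.
- [MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
- [New91] I. Newman. Private vs. common random bits in communication complexity. Inf. Process. Lett., 1991.
- [NRS07] K. Nissim, S. Raskhodnikova, A. Smith. Smooth sensitivity and sampling in private data analysis. STOC 2007.
- [Smi11] A. Smith. Privacy-preserving statistical estimation with optimal convergence rates. STOC 2011.
- [SS26] G. Steinke, T. Steinke. Privately estimating black-box statistics. COLT 2026.
- [SST20] A. Smith, S. Song, A. Thakurta. The Flajolet-Martin sketch itself preserves differential privacy. NeurIPS 2020.
- [Woo04] D. Woodruff. Optimal space lower bounds for all frequency moments. SODA 2004.

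## A Proofs

**Proof of Lemma 3.3.** Run the exponential mechanism with $q_r=\min\{a_r,\,K+1-a_{r+1}\}$, which has sensitivity $1$. The largest $r$ with $a_r\ge(K+1)/2$ lies in $\{0,\dots,L\}$ and has $q_r\ge(K+1)/2$. An index that violates (2) has score $0$. There are at most $L$ such indices, and each is chosen with probability at most $e^{-\varepsilon K/4}$. ∎

### A.1 Privacy from Robustness

**Lemma A.1 (Flooding Erases a Person).** *Let $\mathcal A$ be order-invariant, and fix the seeds in Algorithm 1. Suppose $D_{-\{i\}}=D'_{-\{i\}}$ and $i\in S$.*

1. *If $\omega=(2^s)!$, then $P_{D,S}=P_{D',S}$.*
2. *If $|D|,|D'|\le T$ and $\omega=20KT$, then $P_{D,S}$ and $P_{D',S}$ are within total variation distance $1/(10K)$.*

*Proof.* Fix one copy of $\mathcal A$, and fix the floods of everyone in $S\setminus\{i\}$. Let $g_x$ be the map on states induced by the record $(i,x)$. Let $c_x$ and $U_x$ be the multiplicities of this record in $D$ and in the flood.

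By order-invariance, we may process the records of person $i$ last, grouped by item. So the final state is obtained by applying the maps $g_x^{c_x+U_x}$, in a fixed order, to a state that is the same for $D$ and $D'$.

For (1), let $g$ be a map from a set of size at most $2^s$ to itself. Every trajectory enters a cycle within $2^s$ steps, and the length of that cycle divides $\omega$. Hence $g^a=g^b$ whenever $a,b\ge\omega$ and $a\equiv b\pmod\omega$. Now $c_x+U_x$ is at least $\omega$ and is uniform modulo $\omega$. So the distribution of $g_x^{c_x+U_x}$ does not depend on $c_x$. These maps are independent across $x$, which proves the claim.

For (2), the distributions of $c_x+U_x$ and $U_x$ are within total variation distance $c_x/\omega$. Summing over $x$, for both $D$ and $D'$, gives at most $2T/\omega=1/(10K)$. ∎

**Lemma A.2 (Turnstile Algorithms Can Be Made Order-Invariant).** *If a turnstile task has a $K$-robust algorithm $\mathcal A$ with memory $s$, then it has an order-invariant $K$-robust algorithm with memory $s$.*

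*Proof.* Each seed selects one of finitely many possible update rules. Let $\mathcal P$ be the finite set of pairs (update rule, state). Every stream acts on $\mathcal P$ and leaves the first coordinate fixed. We write this action on the right. Let $\bar\sigma$ be the stream $\sigma$ with its signs flipped. Call a stream *null* if all its net counts are zero.

Choose a stream $\theta$ that minimizes $|\mathcal P\theta|$. Replacing $\theta$ by $\theta\bar\theta$, we may assume that it is null. Put $W=\mathcal P\theta$. For every stream $\sigma$ we have $W\sigma\theta\subseteq W$, and minimality forces equality. So $\sigma\theta$ permutes $W$.

Consider the streams that permute $W$, and write $[\sigma]$ for the induced permutation. These permutations form a finite group $G$. Those induced by null streams form a subgroup $G_0$. Suppose two such streams $\sigma,\sigma'$ have the same net counts, and put $\tau=\bar\sigma\theta$. Then $\tau\sigma$ and $\tau\sigma'$ are null, so
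$$[\sigma]^{-1}[\sigma']=[\tau\sigma]^{-1}[\tau\sigma']\in G_0. \tag{4}$$
Taking $\sigma'=z\sigma$, for a null stream $z$ that permutes $W$, shows that $G_0$ is normal. Thus $G$ acts on the $G_0$-orbits in $W$. By (4), the action of $[\sigma]$ on these orbits depends only on the net counts of $\sigma$.

The new algorithm stores an orbit. It starts with the orbit reached by running $\mathcal A$ on $\theta$. On a record $b$, it applies $[b\theta]$. At the end, it applies the output rule of $\mathcal A$ to a uniformly random member of the orbit. This algorithm is order-invariant and has at most $2^s$ states for each seed.

On input $D'=b_1\cdots b_T$, its output is distributed as the output of $\mathcal A$ on
$$D''=\theta\,b_1\theta\cdots b_T\theta\,z,$$
where $z$ is a null stream representing a uniformly random element of $G_0$. The stream $D''$ is independent of the seed and has the same net counts as $D'$.

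Suppose $D$ is in the domain and $D'_{-S}=D_{-S}$ with $|S|\le K$. Form a stream from $D''_{-S}$ followed by the records of $S$ in $D$. It is $K$-close to $D''$ and has the same net counts as $D$. So the output lies in $I(D)$ with probability at least $2/3$. ∎

**Proof of Theorem 1.1.** By Lemma A.2, we may assume that $\mathcal A$ is order-invariant. Let $\mathcal M$ be Algorithm 1 with $\omega=(2^s)!$.

**Privacy:** Fix the seeds. By Lemma 3.3, it suffices to show that each $a_Z$ has sensitivity $1$. Let $D_{-\{i\}}=D'_{-\{i\}}$ and $t=a_Z(D)$. If $t\ge K$, then $a_Z(D')\le t+1$ trivially. Otherwise, let $S$ be a set satisfying (1) with $|S|\le t$. For every $S'\supseteq S\cup\{i\}$ with $|S'|\le K$, Lemma A.1 gives
$$P_{D',S'}(Z)\ \ge\ P_{D,S'}(Z)-\frac1{10K}\ \ge\ \frac35-\frac{t+1}{10K}.$$
So $S\cup\{i\}$ shows that $a_Z(D')\le t+1$. The reverse inequality is symmetric.

**Accuracy:** Fix $D$ in the domain and a set $S$ with $|S|\le K$. The flooded stream is $K$-close to $D$ and is independent of the seeds. Thus $P_{D,S}(I(D))$ is an average of $R$ independent variables in $[0,1]$, each with mean at least $2/3$. By Hoeffding's inequality, it is below $3/5$ with probability at most $e^{-2R/225}$.

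There are at most $(n+1)^K$ sets $S$. So, with probability at least $1-\beta/2$, we have $P_{D,S}(I(D))\ge3/5$ for all of them. In that case
$$Z\supseteq I(D)\ \Rightarrow\ a_Z(D)=0,\qquad Z\cap I(D)=\emptyset\ \Rightarrow\ a_Z(D)=K+1. \tag{5}$$
For the second implication, note that $P_{D,S}(Z)\le2/5$, whereas the threshold in (1) is always at least $1/2$.

By the choice of $K$, (2) fails with probability at most $\beta/2$. Assume that (2) and (5) hold. Since $a_{\hat r}\ge1$, the set $I(D)$ has an element that is at least $y_{\hat r}$. Since $a_{\hat r+1}\le K$, it has an element that is at most $y_{\hat r}$. The first statement is trivial if $\hat r=0$, and the second is trivial if $\hat r=L$. As $I(D)$ is an interval, it contains $y_{\hat r}$.

**Memory:** The state has $Rs=O(sK\log n)$ bits.

**Converse:** Let $k=\lfloor\frac1\varepsilon\log\frac1{3\beta}\rfloor$, and let $D'$ be $k$-close to $D$. Lemma 3.2(4) gives $\mathbb P[\mathcal M(D')\notin I(D)]\le e^{k\varepsilon}\beta\le1/3$.

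**Extensions:** In a metric space, let $Z_y$ be the ball of radius $\alpha$ about $y$. Run the exponential mechanism with scores $-a_{Z_y}$. By (5), the point $f(D)$ has score $0$, and every point farther than $2\alpha$ from it has score $-(K+1)$. The selection therefore fails with probability at most $|\mathcal Y|e^{-\varepsilon K/2}\le\beta/2$.

For inputs of length at most $T$, take $\omega=20KT$ and use part (2) of Lemma A.1. Every flooded stream then has length at most $T+2\omega KN=O(K^2NT)$. ∎

### A.2 Counting Distinct Elements

Let $G_j$ be the graph of *all* records $(i,x)$ of $D$ such that $h(x)$ begins with $j$ zeros. Call a $(t,y)$-certificate *relevant* if $t\le K$ and $y\le m-1$. Algorithm 2 considers only relevant certificates. We use two observations.

- **(O1)** A certificate remains valid when edges are deleted.
- **(O2)** A certificate remains valid when an edge that meets $H\cup F$ is added.

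To check (O2), suppose the new edge is $(i,x)$ with $i\in H$. Then $w_i=1$, condition (C3) does not apply to $i$, and $\Gamma(x)\cup H$ is unchanged. The case $x\in F$ is symmetric.

Say that a subgraph $G'\subseteq G$ *represents* $G$ if, for each relevant certificate $(H,F,w)$ of $G'$, every edge of $G\setminus G'$ meets $H\cup F$. By (O1) and (O2), the two graphs then have exactly the same relevant certificates.

**Lemma A.3 (Discarded Edges Do Not Affect the Scores).** *For every $j$, the graph $G'_j$ represents $G_j$.*

*Proof.* Take a relevant certificate of $G'_j$. In this graph, people have degree at most $m$ and items have degree at most $K+1$. By (C1) and (C2),
$$|G'_j|\le\sum_{(i,x)\in G'_j}(w_i+w_x)\le mK+(K+1)(m-1)<(2K+1)m.$$
Stored edges are never removed, so the limit on the number of edges was never reached. Each missing edge therefore meets a person of degree $m$ or an item of degree $K+1$. By (C3), every such vertex belongs to $H\cup F$. ∎

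**Proof of Theorem 1.2.** By Lemma A.3, we may compute each score $a_r$ on $G_{j_r}$ instead of $G'_{j_r}$.

**Privacy:** Fix $h$. Changing the records of person $i$ changes only edges at $i$. Given a $(t,y)$-certificate for the old graph, add $i$ to $H$ and set $w_i=1$. Each set $\Gamma(x)\cup H$ gains at most the element $i$, and other people's neighborhoods are unchanged. So we obtain a $(t+1,y)$-certificate for the new graph. Hence each $a_r$ has sensitivity $1$, and Lemma 3.3 applies.

**The good event:** Fix $\ell$ maximizing $(1-\eta)\mathrm{DC}(D;\ell)-2K\ell$. Fix disjoint sets $W_i\subseteq u_i$, each of size at most $\ell$, whose union has size $\mathrm{DC}(D;\ell)$.

Consider $\bigcup_iu_i$, $\bigcup_iW_i$ and the nonempty sets $W_i$. These are at most $N+2$ sets. Apply Lemma 3.4 to the number of items of each set that are sampled at each level $j$. By the choice of $\lambda$, all these counts satisfy (3) with probability at least $1-\beta/2$. Also, (2) holds with probability at least $1-\beta/2$. Assume both events from now on.

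**The output is at most $\mathrm{DC}(D)$:** This is clear if $\hat r=0$. Otherwise put $j=j_{\hat r}$ and $z=2^{-j}v_{\hat r}$.

Suppose at most $y_{\hat r}$ items occur in $G_j$. Take $H=\emptyset$, let $F$ be the set of those items, and let $w$ be the indicator of $F$. This is a $(0,y_{\hat r})$-certificate, contradicting $a_{\hat r}\ge1$. So at least $z$ items occur in $G_j$.

If $j=0$, this gives $\mathrm{DC}(D)\ge v_{\hat r}\ge\hat\nu$. If $j>0$, then $z>m/2\ge8\lambda/\gamma^2$. Suppose that $2^{-j}\mathrm{DC}(D)<(1-\gamma)z$. By (3), the number of items in $G_j$ is then less than
$$(1-\gamma)z+2\sqrt{2\lambda z}\le z,$$
a contradiction. Hence $\mathrm{DC}(D)\ge(1-\gamma)v_{\hat r}=\hat\nu$.

**The output is large:** If $\hat r=L$, then $\hat\nu\ge\frac{1-\gamma}{1+\gamma}N\ge(1-\eta)N$, which suffices. Otherwise put $r=\hat r+1$ and $\rho=2^{-j_r}$. By (2), $G_{j_r}$ has a $(t,y_r)$-certificate with $t\le K$.

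Let $X_i$ be the number of items of $W_i$ sampled at level $j_r$. Each of these items has weight at least $1-w_i$. Therefore
$$\rho v_r>y_r\ge\sum_xw_x\ge\sum_i(1-w_i)X_i\ge\sum_iX_i-K\max_iX_i. \tag{6}$$

If $j_r=0$, this says that $v_r>y_r\ge\mathrm{DC}(D;\ell)-K\ell$. In particular, it settles the case $\hat r=0$, where $j_r=0$ and $y_r=0=\hat\nu$.

If $j_r>0$, then (3) and the AM–GM inequality give
$$\sum_iX_i\ge(1-\gamma)\rho\,\mathrm{DC}(D;\ell)-\frac{2\lambda}\gamma,\qquad X_i\le2\rho\ell+2\lambda.$$
Moreover, $2\lambda/\gamma+2K\lambda\le\gamma m/2\le\gamma\rho v_r$. Substituting into (6) and dividing by $\rho$ gives
$$(1+\gamma)v_r\ge(1-\gamma)\mathrm{DC}(D;\ell)-2K\ell.$$
This inequality also holds when $j_r=0$. For $1\le\hat r<L$ we conclude that
$$\hat\nu=\frac{1-\gamma}{1+\gamma}\,v_r\ge\Big(\frac{1-\gamma}{1+\gamma}\Big)^2\mathrm{DC}(D;\ell)-2K\ell\ge(1-\eta)\mathrm{DC}(D;\ell)-2K\ell.$$

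**Memory and computational efficiency:** At most $(J+1)(2K+1)m$ records are stored, each in $O(\log(nN))$ bits. For $h$ we use a random polynomial of degree less than $\lambda$ over $\mathbb F_{2^J}$, which takes $\lambda J$ bits. An update evaluates $h$ and performs $O(J)$ dictionary operations. Appendix B shows how to compute the scores and how to merge sketches. ∎

**Remark A.4 (Down-Sensitivity Guarantee).** Suppose we allow only certificates with weights in $\{0,1\}$, found by exhaustive search, and increase $\lambda$ by $2\lceil K\log_2(n+1)\rceil$. Lemma A.3, the privacy proof and the bound $\hat\nu\le\mathrm{DC}(D)$ are unaffected.

The good event can now also cover the item set of $D_{-S}$ for every $|S|\le K$. Given a certificate, let $S=\{i:w_i=1\}$. Every sampled item of $D_{-S}$ has weight $1$. So (6) is replaced by $y_r\ge(1-\gamma)\rho\,\mathrm{DC}(D_{-S})-2\lambda/\gamma$, or by $y_r\ge\mathrm{DC}(D_{-S})$ when $j_r=0$. The same calculation gives $\hat\nu\ge(1-\eta)\min_{|S|\le K}\mathrm{DC}(D_{-S})$. The memory grows by a factor $O(K\log n)$.

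### A.3 Counting Records

**Proof of Theorem 1.3.**

**Lower bound:** Put $k=\lfloor1/\varepsilon\rfloor$, $n'=\lfloor n/k\rfloor$ and $t=\lfloor2\alpha/k\rfloor+1$. Then $2\alpha<tk\le3\alpha$ and $k\ge1/(2\varepsilon)$. If $t>n'$, then $n/(\varepsilon\alpha^2)=O(1)$ and the bound is trivial. So assume $t\le n'$.

Assign a separate group of $k$ people to each element of $[n']$. Given a disjointness instance, player $j$ creates one record for each person in the group of each element of $X_j$. Let $D$ be the concatenation of the players' records. The players announce their set sizes, so all of them know $T=|D|$. They run the algorithm on $D$ by passing its state along. They answer "disjoint" exactly when its output is at least $T-\alpha$.

If the sets are disjoint, then nobody has two records. So the answer is correct with probability at least $0.9$.

If the sets share an element, let $S$ be its group. Then $D_{-S}$ is in the domain and has $T-tk<T-2\alpha$ records. On $D_{-S}$, the output is therefore at least $T-\alpha$ with probability at most $0.1$. By Lemma 3.2(4), the same event has probability at most $e(0.1+1/50)<1/3$ on $D$.

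The protocol uses $pts+O(t\log n)$ bits. Theorem 3.5 gives $ps\ge\Omega(n'/t^2)-O(\log n)$. Finally, $n'/t^2=\Omega(nk/\alpha^2)=\Omega(n/(\varepsilon\alpha^2))$. The argument also applies to algorithms that toss fresh coins at each update.

**Upper bound:** We may assume $\alpha\le n$, since otherwise the output $0$ suffices. In particular, $1/\varepsilon\le n$. Let $K=\lceil\frac8\varepsilon\log(50n)\rceil$. Let $B$ be the least power of two that is at least
$$\max\{K+1,\ 5000\lambda n/(\varepsilon\alpha)^2\}.$$
Here $\lambda=O(\log n)$ is even and large enough that $8B\,2^{-\lambda}\le1/50$. Put $\Delta=2\sqrt{\lambda(n/B+\lambda)}$. If $C$ is large enough, then $24\Delta/\varepsilon\le\alpha$.

Hash the people into $B$ buckets, $\lambda$-wise independently. Let $z_b$ count the records in bucket $b$, stopping at $n$. For $r\in[n]$, let
$$a_r=\min\{K+1,\ |\{b:z_b\ge r\}|\}.$$
Select $\hat r$ using Lemma 3.3 with privacy parameter $\varepsilon/2$. Clip each $z_b$ to $[\hat r-2\Delta,\hat r+2\Delta]$. Output the sum of the clipped counters plus $\mathrm{Lap}(8\Delta/\varepsilon)$.

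One person affects only one counter. So each score has sensitivity $1$, and the clipped sum has sensitivity $4\Delta$. The algorithm is $\varepsilon$-DP by composition.

Now let $D$ be in the domain. Except with probability $1/50$, Lemma 3.4 puts every $z_b$ within $\Delta$ of $|D|/B$. Except with probability $1/50$, (2) holds. Since $B>K$, (2) implies $\min_bz_b\le\hat r\le\max_bz_b$. When both events occur, clipping changes nothing. The noise exceeds $24\Delta/\varepsilon$ in magnitude with probability $e^{-3}<0.05$. So the total failure probability is below $0.1$.

The counters and the seed take $O(B\log n+\log^2n)$ bits, as claimed. ∎

### A.4 Separating Robustness from Privacy

**Proof of Theorem 1.4.** There are $n$ *voters* and $3K+1$ *clerks*. A clerk's record names a voter, and a voter's record is a ballot. A *round* for voter $i$ consists of every clerk naming $i$, in a fixed order, optionally followed by one ballot from $i$. The domain consists of all concatenations of rounds for distinct voters. An answer is acceptable if it is within $K$ of the number of ballots.

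**Robustness:** Store the latest name given by each clerk, the last voter counted, and a counter that stops at $n$. Count a ballot from $i$ if at least $2K+1$ stored names equal $i$ and $i$ is not the last voter counted. Ignore malformed records. This takes $O(K\log n)$ bits.

Take a stream in the domain and corrupt at most $K$ people. The ballot of an uncorrupted voter is counted, because at least $2K+1$ uncorrupted clerks have just named that voter, who has no other record.

It remains to show that no corrupted voter $i$ is counted twice. We use the standard quorum argument. If $i$ is counted twice, then some $i'\ne i$ is counted in between. Any two sets of $2K+1$ clerks share at least $K+1$ members, and hence an uncorrupted one. So some uncorrupted clerk names $i$ before $i'$, and some uncorrupted clerk names $i'$ before $i$. This is impossible, since each voter has at most one round. The error is therefore at most $K$.

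**Privacy:** Let $t=2K+1$ and $n'=\lfloor n/2\rfloor$. We may assume $t\le n'$, as the bound is otherwise trivial.

Given a disjointness instance $X_1,\dots,X_t\subseteq[n']$, the players announce their set sizes. If some set is empty, they answer "disjoint". Otherwise they fix disjoint sets $Y_j\subseteq[n]\setminus[n']$ with $|Y_j|=|X_j|-1$. This is possible because the promise gives $\sum_j(|X_j|-1)\le n'$. They also draw a shared uniformly random permutation $\pi$ of the voters.

Define a stream $A$ in which the players write in turn. Player $j$ writes, in uniformly random order, a round with a ballot for each voter in $\pi(X_j)$ and a round without a ballot for each voter in $\pi(Y_j)$. Define a stream $B$ in the same way, with the roles of $X_j$ and $Y_j$ exchanged. Put $T=\sum_j|X_j|$. Let $p_A$ and $p_B$ be the probabilities that the private algorithm outputs at least $T-K$ on $A$ and on $B$.

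If the sets are disjoint, both streams are in the domain. They contain $T$ and $T-2K-1$ ballots respectively. So $p_A-p_B\ge0.8$.

Now suppose the sets share an element $i^*$. Delete the records of voter $\pi(i^*)$ from $A$. In the part written by player $j$, the voters $\pi(X_j\setminus\{i^*\})$ now vote, and the voters $\pi(Y_j\cup\{i^*\})$ do not. There is a permutation that fixes $i^*$ and exchanges $X_j\setminus\{i^*\}$ with $Y_j$ for every $j$. Since $\pi$ is uniform, the resulting stream is distributed exactly as $B$. Privacy gives $p_A\le e\,p_B+1/50$, and hence
$$p_A-p_B\le(1-1/e)\,p_A+\frac1{50e}<0.65.$$

A constant number of independent runs on $A$ and $B$ therefore decides disjointness with error at most $1/3$. This takes $O(ts+t\log n)$ bits of communication. Theorem 3.5 gives $s\ge\Omega(n/K^2)-O(\log n)$. ∎

## B Implementing the Distinct Count Sketch

**Computing the scores.** We decide whether a stored graph has a $(t,y)$-certificate as follows. Isolated vertices can be given weight $0$ and ignored, because for them (C3) follows from (C1) and (C2).

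Start with $H=F=\emptyset$. While some non-isolated vertex violates (C3), add it to $H$ if it is a person, or to $F$ if it is an item. When this stops, solve the linear feasibility problem given by (C1) and (C2). Any solution completes a certificate.

Conversely, suppose a certificate $(H^*,F^*,w^*)$ exists. We claim that $H\subseteq H^*$ and $F\subseteq F^*$ throughout. By induction, when a person $i$ is added we have
$$|\Gamma(i)\cup F^*|\ge|\Gamma(i)\cup F|>y,$$
so $i\in H^*$. The argument for items is the same. Thus $w^*$ solves the linear problem.

All the scores are obtained from $L(K+1)$ such problems, each with $O(Km)$ variables and constraints. This takes time polynomial in the memory bound.

**Merging.** To merge two sketches with the same hash function, insert the edges stored at each level of one into the same level of the other, using the update rule. The proof of Lemma A.3 shows that the result represents the union of the two stored graphs.

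Representation is preserved under unions by (O1), and it is transitive by (O2). So the merged graph represents the full sampled graph of the combined stream. The scores, and hence the output distribution, are therefore the same however the records are ordered, partitioned and merged.
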